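\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\N{\mathbb{N}}
\def\cB{{\cal B}}
\def\PP{{\mathrm P}}
\def\EE{{\mathrm E}}
\def\ind{{\bf 1}}
\def\ep{\hfill $\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{On the heavy tail of the birth-and-assassination process,
by cutting one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bordenave's theorem on the tail exponent of the total
progeny $N$ of the birth-and-assassination process. Cutting one edge of the
family tree yields a closed identity for the law of $N$, and the theorem
follows by inserting three test functions. The same identity gives the integer
moments of $N$ and an asymptotic equivalent of its tail.

\noindent {\em MSC-class: } 60J80.
\end{abstract}

\section{Introduction}

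\subsubsection*{Birth-and-assassination process}

In the birth-and-assassination process of Aldous and Krebs \cite{AK}, a
particle is protected for as long as its parent lives. Bordenave \cite{B08}
found that this protection makes the total progeny heavy-tailed even when the
process dies out, and he computed the exponent. The purpose of this note is to
give a simpler proof of his result.

Fix $\lambda>0$. To each finite word $v$ of positive integers, attach a Poisson
process $\Phi_v$ of intensity $\lambda$ and an exponential variable $K_v$ of
mean $1$, all independent. The ancestor $\emptyset$ is born at time $0$. While
alive, a particle $v$ has children $v1,v2,\ldots$ at the ages given by
$\Phi_v$. The ancestor is {\em at risk} from its birth, and any other particle
from the death of its parent. Particle $v$ dies after spending a time $K_v$ at
risk. We call this process $\cB$, and write $N\in\{1,2,\ldots,\infty\}$ for the
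number of particles ever born, ancestor included. The process is {\em stable}
if it almost surely dies out in finite time. By \cite{AK}, it is stable for
$\lambda<1/4$ and unstable for $\lambda>1/4$.

The tail exponent is $\gamma(\lambda)=\sup\{u\geq 0:\EE N^u<\infty\}$. The
main theorem of \cite{B08} is the following.

\begin{theorem}[Bordenave]\label{th:exponent}
If $0<\lambda<1/4$, then
$$
\gamma(\lambda)=\frac{1+\sqrt{1-4\lambda}}{1-\sqrt{1-4\lambda}}.
$$
\end{theorem}

We prove it in a sharper form, which also decides what happens at the exponent
itself.

\begin{theorem}\label{th:moments}
\begin{itemize}
\item[(i)] For real $u>1$, $\EE N^u$ is finite if and only if
$\lambda<u/(u+1)^2$.
\item[(ii)] If $\lambda\leq 1/4$, then $\EE N=2/(1+\sqrt{1-4\lambda})$.
Otherwise $\EE N=\infty$.
\item[(iii)] If $\lambda<2/9$, then $\EE N^2=2/(3\sqrt{1-4\lambda}-1)$.
\end{itemize}
\end{theorem}

This contains Theorem 3 of \cite{B08}, where (i) is proved for integers
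$u\geq2$. Since every particle dies in finite time, (ii) settles the critical
case, as it does in \cite{B08}.

\begin{corollary}[Bordenave]
The process $\cB$ is stable at $\lambda=1/4$.
\end{corollary}

With a few more lines, the argument gives the precise tail.

\begin{theorem}\label{th:tail}
If $0<\lambda<1/4$, there is a constant $C\in(0,\infty)$ such that
$\PP(N>t)\sim C\,t^{-\gamma(\lambda)}$ as $t\to\infty$.
\end{theorem}

\subsubsection*{Earlier work and method}

The proof in \cite{B08} works with the progeny $Y(t)$ given that the ancestor
dies at time $t$. It derives integral equations and second order differential
equations for the moments of $Y(t)$, selects the right solutions by a
compactness argument, and treats higher moments by a recursion on cumulants.
This method is carried over to the chase-escape process on trees in
\cite{B14}. Kortchemski \cite{K} couples both models with killed branching
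random walks. For chase-escape, he then deduces the precise tail from the
theorem of A\"{\i}d\'ekon, Hu and Zindy \cite{AHZ}. He raises the corresponding
question for the birth-and-assassination process \cite[Section 3]{K}, and
Theorem \ref{th:tail} answers it for exponential killing and $\lambda<1/4$.

We dispense with $Y(t)$. If $N'$ is an independent copy of $N$, we show that,
for non-decreasing $f$,
\begin{equation}\label{eq:main}
\EE f(N)=f(1)+\lambda\,\EE\big[N\big(f(N+N')-f(N)\big)\big].
\end{equation}
The choice $f(x)=\min(x,k)$ gives the mean, $f(x)=\min(x,k)^u$ shows that the
moments below the exponent are finite, and $f(x)=(x-t)_+$ shows that the others
are infinite. No result from the papers above is used.

The identity (\ref{eq:main}) seems to be new for this model, but the idea
behind it is Neveu's \cite{Ne}. He observed that the number of particles
absorbed at a barrier in branching Brownian motion is a Galton-Watson process
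in the position of the barrier. Maillard \cite{M} used this to obtain tail
asymptotics from a first order differential equation for a generating function.
Here, moving the barrier amounts to delaying all deaths by the same time.
Truncating the moments and expanding powers of a sum, as we do in
\S\ref{subsec:finite}, are standard steps which also appear in \cite{B08}.

Section \ref{sec:proof} proves (\ref{eq:main}) and Theorems
\ref{th:exponent} and \ref{th:moments}. Section \ref{sec:tail}, which is not
needed for them, proves Theorem \ref{th:tail}. The scaling limit of the rumor
scotching process is a separate result of \cite{B08}, and we do not revisit it.

\section{A closed identity for the total progeny}\label{sec:proof}

For $\lambda\leq1/4$, we set
$$
\alpha=\frac{1-\sqrt{1-4\lambda}}{2},\qquad
\beta=\frac{1+\sqrt{1-4\lambda}}{2},\qquad \rho=\frac\beta\alpha\geq1,
$$
so that $\alpha+\beta=1$, $\alpha\beta=\lambda$ and $1/\alpha=\rho+1$.

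\subsection{Proof of the identity (\ref{eq:main})}

\begin{lemma}\label{le:cut}
Let $\lambda>0$ and $p_n=\PP(N=n)$. For every $n\geq1$,
\begin{equation}\label{eq:rec}
(1+\lambda n)\,p_n=\ind(n=1)+\lambda\sum_{k=1}^{n-1}k\,p_k\,p_{n-k}.
\end{equation}
In particular, $p_n>0$ for all $n$.
\end{lemma}

\noindent{\em Proof.}
Mark each particle $v$ with the age $a_v$ at which it becomes at risk and the
age $\ell_v=a_v+K_v$ at which it dies. Thus $a_\emptyset=0$. A child born when
$v$ has age $\xi$ gets the mark $a=\ell_v-\xi$. Hence, given $\ell_v$, the
marks $a$ of the children of $v$ form a Poisson process of intensity $\lambda$
on $(0,\ell_v)$.

Accordingly, a {\em marked tree} is a finite ordered rooted tree with marks
such that $a_\emptyset=0$ and, for each vertex $v$ with children
$v1,\ldots,vj$,
$$
\ell_v>a_v \quad\hbox{and}\quad \ell_v>a_{v1}>\cdots>a_{vj}>0 .
$$
Each vertex contributes $e^{-(\ell_v-a_v)}\lambda^je^{-\lambda\ell_v}$ to the
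density of the family tree. So $p_n$ is the integral of the weight
$$
\lambda^{n-1}\exp\Big(-\sum_v(\ell_v-a_v)-\lambda\sum_v\ell_v\Big)
$$
over marked trees with $n$ vertices: we sum over shapes and integrate the
$2n-1$ free marks against Lebesgue measure. For $n=1$ this gives
$p_1=1/(1+\lambda)$.

Let $n\geq2$. Take marked trees $\tau'$ and $\tau''$ with $k$ and $n-k$
vertices, a vertex $v$ of $\tau'$, and a number $s>0$. Attach the root $w$ of
$\tau''$ as the last child of $v$, and add $s$ to all marks, except that the
root of $\tau'$ keeps $a_\emptyset=0$. The result is a marked tree with $n$
vertices, in which $a_w=s$ is the smallest of the non-zero marks $a$.

Conversely, in almost every marked tree with $n$ vertices, a unique
$w\ne\emptyset$ minimizes $a_w$. It is the last child of its parent $v$, and
all marks other than $a_\emptyset$ and $a_w$ exceed $s=a_w$. Cutting the edge
from $v$ to $w$ and subtracting $s$ from all marks but $a_\emptyset$ inverts
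the construction.

This bijection has Jacobian $1$, since $a_w=s$ and the other marks are
translated by $s$. In the gluing, one edge is added, all $n$ marks $\ell$
increase by $s$, and $\ell-a$ changes only at the root of $\tau'$, where it
increases by $s$. The weight of the glued tree is therefore
$\lambda e^{-(1+\lambda n)s}$ times the product of the weights of $\tau'$ and
$\tau''$. There are $k$ choices for $v$, so
$$
p_n=\int_0^\infty\lambda e^{-(1+\lambda n)s}\,ds\ \sum_{k=1}^{n-1}k\,p_k\,p_{n-k},
$$
which is (\ref{eq:rec}). \ep

\medskip

Summing (\ref{eq:rec}) over $n\leq j$ gives
$\PP(N\leq j)+\lambda\EE[N;N\leq j]=1+\lambda\EE[N;N+N'\leq j]$, that is,
\begin{equation}\label{eq:tailid}
\PP(N>j)=\lambda\,\EE[N\,;\,N\leq j<N+N'],\qquad j\geq1 .
\end{equation}
Let $f:\{1,2,\ldots\}\to[0,\infty)$ be non-decreasing, and put
$f(\infty)=\lim f$. Multiplying (\ref{eq:tailid}) by $f(j+1)-f(j)\geq0$ and
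summing over $j$, we obtain (\ref{eq:main}) as an equality in $[0,\infty]$.
The integrand on its right is read as $0$ on the event $\{N=\infty\}$.

\subsection{Proof of Theorem \ref{th:moments}(ii)}

Write $x_k=\min(x,k)$ and $m=\EE N$. For $f(x)=\min(x,k+1)$ and integers
$x,y\geq1$, we have $x(f(x+y)-f(x))\leq x_ky_k$, because the left side vanishes
unless $x\leq k$. By (\ref{eq:main}),
$$
\EE N_{k+1}\leq1+\lambda(\EE N_k)^2 .
$$
If $\lambda\leq1/4$, the solutions of $z=1+\lambda z^2$ are
$1/\beta\leq1/\alpha$. As $\EE N_1=1\leq1/\beta$, induction gives
$\EE N_k\leq1/\beta$ for all $k$, and so $m\leq1/\beta$.

Whenever $m$ is finite, (\ref{eq:main}) with $f(x)=x$ reads $m=1+\lambda m^2$.
For $\lambda>1/4$ this has no real solution, so $m=\infty$. For
$\lambda\leq1/4$ it forces
\begin{equation}\label{eq:mean}
m=1/\beta,\qquad\hbox{that is,}\qquad \lambda m=\alpha .
\end{equation}
\ep

\subsection{Proof of Theorems \ref{th:exponent} and \ref{th:moments}(i)}

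By Theorem \ref{th:moments}(ii), we may assume $\lambda\leq1/4$. For $u>1$,
$$
u<\rho\iff(u+1)\alpha<1\iff\lambda<u/(u+1)^2,
$$
since $\lambda=\alpha(1-\alpha)$ increases with $\alpha\in(0,1/2]$. Both
theorems thus reduce to the following claim: for $u>1$, $\EE N^u$ is finite if
and only if $u<\rho$.

\subsubsection{The moments of order $u<\rho$ are finite}\label{subsec:finite}

For $u>1$, there is a constant $C_u$, equal to $0$ when $u\leq2$, such that for
all $x,y>0$,
\begin{equation}\label{eq:elem}
x\big((x+y)^u-x^u\big)\leq ux^uy+xy^u+C_u\big(x^{u-1}y^2+x^2y^{u-1}\big).
\end{equation}
To see this, start from
$$
(x+z)^{u-1}\leq x^{u-1}+z^{u-1}+c_u\big(x^{u-2}z+xz^{u-2}\big).
$$
For $u\leq2$ this holds with $c_u=0$, by subadditivity. For $u>2$ it holds with
$c_u=(u-1)2^{u-2}$, by the mean value theorem between $\max(x,z)$ and $x+z$.
Multiply by $ux$ and integrate over $z\in(0,y)$ to get (\ref{eq:elem}).

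Now take $f(x)=x_k^u$. Then $x(f(x+y)-f(x))\leq x_k((x_k+y_k)^u-x_k^u)$,
because the left side vanishes unless $x=x_k$. By (\ref{eq:main}),
(\ref{eq:elem}) and (\ref{eq:mean}),
$$
\EE N_k^u\leq1+(u+1)\alpha\,\EE N_k^u+2\lambda C_u\,\EE N_k^2\,\EE N_k^{u-1}.
$$
Let $1<u<\rho$, so that $(u+1)\alpha<1$. Then $\EE N_k^u$ is bounded in $k$ as
soon as the last term is. For $u\leq2$, that term is zero. For $u>2$, it is
bounded by induction on $\lceil u\rceil$. By monotone convergence,
$\EE N^u<\infty$. \ep

\subsubsection{The moments of order $u\geq\rho$ are infinite}
\label{subsec:infinite}

For $t\geq1$, let $S(t)=\EE(N-t)_+$ and $H(t)=\EE[N;N>t]$. The function $S$ is
positive, continuous and piecewise linear, with $S'(t)=-\PP(N>t)$ off the
integers. Hence $H=S-tS'$ there.

Take $f(x)=(x-t)_+$. The increment $f(x+y)-f(x)$ equals $y$ if $x>t$, and is at
least $f(y)$ if $x\leq t$. By (\ref{eq:main}) and (\ref{eq:mean}),
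\begin{equation}\label{eq:S}
S\geq\lambda mH+\lambda(m-H)S=\alpha H+\alpha S-\lambda HS .
\end{equation}
Dividing by $\alpha S$ gives $\rho+1\geq2-tS'/S-\beta H$, or equivalently
$$
\frac{d}{dt}\log\big(t^{\rho-1}S(t)\big)\geq-\beta\,\frac{H(t)}{t}.
$$
Since $\int_1^\infty H(t)\,dt/t=\EE[N\log N]$, we get for all $t\geq1$,
\begin{equation}\label{eq:low}
\EE[N^\rho;N>t]\ \geq\ t^{\rho-1}S(t)\ \geq\ S(1)\,e^{-\beta\,\EE[N\log N]} .
\end{equation}
Suppose that $\EE N^u<\infty$ for some $u>1$ with $u\geq\rho$. Then the right
side of (\ref{eq:low}) is a positive constant, while the left side tends to $0$
as $t\to\infty$. This contradiction completes the proof of Theorems
\ref{th:exponent} and \ref{th:moments}(i). \ep

\subsection{Proof of Theorem \ref{th:moments}(iii)}

For $\lambda<2/9$, $\EE N^2$ is finite by (i), and (\ref{eq:main}) with
$f(x)=x^2$ reads $\EE N^2=1+3\alpha\,\EE N^2$. Thus
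$\EE N^2=1/(1-3\alpha)=2/(3\sqrt{1-4\lambda}-1)$. \ep

\subsection{Some consequences of the identity}

\subsubsection{Higher moments}

Let $p\geq2$ be an integer and $\lambda<p/(p+1)^2$. With $f(x)=x^p$,
(\ref{eq:main}) becomes
$$
\big(1-(p+1)\alpha\big)\,\EE N^p
=1+\lambda\sum_{j=2}^{p-1}\binom pj\,\EE N^j\,\EE N^{p+1-j}.
$$
This determines all finite integer moments, and shows that $\EE N^p\to\infty$
as $\lambda\uparrow p/(p+1)^2$. For instance,
$$
\EE N^3=\frac1{1-4\alpha}\Big(1+\frac{3\lambda}{(1-3\alpha)^2}\Big).
$$

\subsubsection{The unstable regime}

By (\ref{eq:tailid}), $\PP(N>j)\geq\lambda\,\EE[N;N\leq j]\,\PP(N>j)$, so
$\EE[N;N<\infty]\leq1/\lambda$ for every $\lambda$. If $\lambda>1/4$, then
$\EE N=\infty$, and therefore $\PP(N=\infty)>0$. Only finitely many particles
are born in bounded time, by comparison with a Yule process. Hence $\cB$ is
unstable, and we recover the threshold of \cite{AK} for exponential killing.

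\section{Asymptotics of the tail}\label{sec:tail}

In this section we prove Theorem \ref{th:tail}. Let $\lambda<1/4$, so that
$\rho>1$ and $\EE[N\log N]<\infty$. We keep the notation of
\S\ref{subsec:infinite} and restore the term dropped in (\ref{eq:S}). It is
$\lambda R(t)$, where $R(t)=\EE[N\,r_t(N,N')]$ and
$$
0\leq r_t(x,y):=\big((x+y-t)_+-(y-t)_+\big)\ind(x\leq t)
\leq\min(x,y)\,\ind(x\leq t<x+y).
$$
The same computation now gives an equality:
\begin{equation}\label{eq:exact}
\frac{d}{dt}\log\big(t^{\rho-1}S(t)\big)
=\beta\,\frac{R(t)}{tS(t)}-\beta\,\frac{H(t)}t .
\end{equation}
The last term is integrable on $[1,\infty)$. By (\ref{eq:low}),
$R(t)/(tS(t))$ is at most a constant times $t^{\rho-2}R(t)$. For $x,y\geq1$,
treating the cases $y\leq x$ and $y>x$ separately,
\begin{align*}
\int_1^\infty t^{\rho-2}\,x\,r_t(x,y)\,dt
&\leq x\min(x,y)\int_x^{x+y}t^{\rho-2}\,dt\\
&\leq c\,\min(x,y)^2\max(x,y)^{\rho-1}\ \leq\ c\,(xy)^u,
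\end{align*}
where $c$ depends only on $\rho$, and $u=\max(\rho-1,(\rho+1)/2)$. Since
$1<u<\rho$, Theorem \ref{th:moments}(i) yields
$$
\int_1^\infty t^{\rho-2}R(t)\,dt\leq c\,(\EE N^u)^2<\infty .
$$
The right side of (\ref{eq:exact}) is thus integrable, and $t^{\rho-1}S(t)$
converges to some $A\in(0,\infty)$.

We conclude by the usual monotone density argument. For $h>1$ and $t\geq h$,
$$
\frac{S(t)-S(ht)}{(h-1)t}\leq\PP(N>t)\leq\frac{S(t/h)-S(t)}{(1-1/h)t}.
$$
Multiply by $t^\rho$, let $t\to\infty$, and then let $h\downarrow1$. We find
$t^\rho\,\PP(N>t)\to(\rho-1)A$. \ep

\begin{thebibliography}{9}

\bibitem{AHZ} E.~A\"{\i}d\'ekon, Y.~Hu and O.~Zindy.
The precise tail behavior of the total progeny of a killed branching random
walk. {\em Ann. Probab.} 41, 2013. arXiv:1102.5536.

\bibitem{AK} D.~Aldous and W.~B. Krebs.
The `birth-and-assassination' process.
{\em Statist. Probab. Lett.} 10:427--430, 1990.

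\bibitem{B08} C.~Bordenave.
On the birth-and-assassination process, with an application to scotching a
rumor in a network. {\em Electron. J. Probab.} 13:2014--2030, 2008.
arXiv:0801.4499.

\bibitem{B14} C.~Bordenave.
Extinction probability and total progeny of predator-prey dynamics on infinite
trees. {\em Electron. J. Probab.} 19, no.~20, 2014. arXiv:1210.2883.

\bibitem{K} I.~Kortchemski.
Predator-prey dynamics on infinite trees: a branching random walk approach.
{\em J. Theoret. Probab.} 29, 2016. arXiv:1312.4933.

\bibitem{M} P.~Maillard.
The number of absorbed individuals in branching Brownian motion with a barrier.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013. arXiv:1004.1426.

\bibitem{Ne} J.~Neveu.
Multiplicative martingales for spatial branching processes. In {\em Seminar on
Stochastic Processes, 1987}. Birkh\"auser, Boston, 1988.

\end{thebibliography}

\end{document}
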